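\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{aside}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title{Selfcoincidences and the elimination of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20, 55S35, 57R90}

\begin{document}

\begin{abstract}
Why does a nulbordism of the selfcoincidence data of a map $f:M^m\to N^n$ suffice to remove all selfcoincidences when $m<2n-2$? We give an elementary proof of this theorem of Koschorke. The nulbordism yields a system of equations, in auxiliary real variables, which has no solution. One dimension count then lets us eliminate these variables by substitution. What remains is a nowhere zero vector field along $f$.
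\end{abstract}

\maketitle

\section*{I. Introduction}

Let $M^m$ be a closed smooth manifold and $N^n$ a smooth manifold without boundary, both connected. A continuous map $f:M\to N$ is called \emph{loose} if its homotopy class contains a map which differs from $f$ at every point. In \cite{Ko2} Koschorke attached to $f$ a normal bordism class
\[
\omega(f)\ \in\ \Omega_{m-n}(M;\,f^*(TN)-TM)
\]
(see \S\,1) and established the following criterion.

\begin{statement}{Selfcoincidence theorem}
For $m<2n-2$, the loose maps $f:M\to N$ are exactly those with $\omega(f)=0$.
\end{statement}

The whole difficulty lies in one step.

\begin{statement}{Problem}
Given a nulbordism for $\omega(f)$, construct a nowhere zero section of $f^*(TN)$.
\end{statement}

In \cite{Ko2} this step is quoted from the singularity theory of vector bundle morphisms (\cite{Ko1}, theorem 3.7). The theorem can also be deduced from the generalized Whitney trick of Hatcher and Quinn \cite{HQ} (cf.\ \cite{Ko3}, theorem 1.10 and example II). The shortest earlier route known to us, and the closest to ours, is homotopy theoretic (cf.\ Crabb \cite{Cr1}, Klein and Williams \cite{KW}). There the Pontryagin--Thom isomorphism and twisted Poincar\'e duality convert the bordism class into a stable cohomotopy Euler class. The Freudenthal or Blakers--Massey theorem is then applied in each fibre, and obstruction theory assembles a section.

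We also stabilize and then destabilize, but we keep much less information along the way. In \S\,2 the nulbordism gives equations
\[
u=0,\quad h_1=0,\quad\dots,\quad h_k=0 \qquad\text{on } M\times[-1,1]^k
\]
without a common solution. Here $u$ takes values in $f^*(TN)$, and the real function $h_i$ has the sign of $y_i$ on the faces $y_i=\pm1$. We retain nothing else. The point is that the first $k-1$ sign conditions survive both small perturbations and \emph{every} substitution $y_k=\psi(x,y_1,\dots,y_{k-1})$. In \S\,3 we find a substitution which makes the last equation superfluous, and after $k$ steps only $u$ is left.

Thus we need no duality theorem, no suspension or excision theorem and no obstruction theory. We also need no embedding of the nulbordism into $M$ or $M\times[0,1]$, and no Whitney trick. The tools are collars, smooth approximation, transversality, partitions of unity, Urysohn's lemma, the implicit function theorem, the embeddability of a compact manifold into some Euclidean space, and the easy case of Sard's theorem: a smooth map into a manifold of larger dimension has an image of measure zero. The inequality $m<2n-2$ enters at a single place.

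Several ideas are borrowed. The reduction to sections in \S\,1 and the statements in \S\,4 come from \cite{Ko2}. The construction in \S\,2 is a variant of Pontryagin's (cf.\ \cite{Mi}, \S\,7). Our systems weaken a known description of a vanishing stable Euler class, in which the boundary values are prescribed exactly (cf.\ \cite{Cr2}, proof of lemma B.1); the sign conditions are those of the Poincar\'e--Miranda theorem. Separating two sets with disjoint projections by the graph of a function is a device from the general position proof of homotopy excision (cf.\ \cite{H}, proof of theorem 4.23). Our contribution is to combine these last two ideas, so that the device acts on the section itself, over all of $M$ at once.

\section*{\S\,1. Coincidences and zeroes}

Let $E$ be a smooth vector bundle of rank $n$ over $M$. An element of $\Omega_{m-n}(M;E-TM)$ is represented by a closed $(m-n)$-manifold $C$, a map $g:C\to M$ and a stable isomorphism $\bar g:TC\oplus g^*E\cong g^*TM$. By definition it vanishes if there are a compact manifold $W$ with $\partial W=C$, an extension $G:W\to M$ of $g$ and, for some $j\ge0$, an isomorphism
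\[
\bar G:\ TW\oplus G^*E\oplus\R^j\ \cong\ G^*TM\oplus\R^j\oplus\R \tag{1.1}
\]
which over $C$ extends $\bar g$ and takes an inward vector field to $(0,0,1)$. (Reflecting the last summand gives the outward convention.)

Suppose that $C\subset M$ is a closed submanifold and $D:TM|C\to E|C$ is an epimorphism with kernel $TC$. Let $g$ be the inclusion, and let $\bar g$ be the inclusion on $TC$ and a right inverse of $D$ on $E|C$. Right inverses form a convex set, so we get a well defined class $[C,D]$. We need two instances.

First, let $(f_1,f_2):M\to N\times N$ be smooth and transverse to the diagonal, with coincidence set $C$. Take $E=f_1^*(TN)$ and put
\[
\omega(f_1,f_2):=[C,\,df_1-df_2]. \tag{1.2}
\]
A homotopy between two such pairs can be made smooth and transverse, keeping its ends fixed. Its coincidence set in $M\times[0,1]$ is then a bordism, the coefficient bundles being identified along the homotopy of the first maps. So 1.2 extends by approximation to continuous pairs, and its vanishing depends only on their homotopy classes. It vanishes for a pair without coincidences, since close approximations have none either. Koschorke's invariant is $\omega(f):=\omega(f,f)$.

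Second, let $s$ be a smooth section of $E$ which is transverse to the zero section. Its zero set $C$ and its derivative $Ds$ along $C$ define $\omega(s):=[C,Ds]$.

To compare the two, approximate $f$ by a smooth map $f_1$, and pick such a section $s$ of $E=f_1^*(TN)\cong f^*(TN)$. Fix a Riemannian metric on $N$ and put $f_2(x)=\exp_{f_1(x)}(-\varepsilon s(x))$. Since $M$ is compact, for small $\varepsilon>0$ this map is defined and agrees with $f_1$ precisely at the zeroes of $s$. There $df_1-df_2=\varepsilon Ds$. Therefore
\[
\omega(f)=\omega(s). \tag{1.3}
\]

\section*{\S\,2. Adding variables}

Put $I=[-1,1]$. We use the same letter for a bundle and for its pullbacks under projections.

\begin{aside}{Definition 2.1}
An \emph{insoluble $k$-system} for $E$ is a nowhere zero continuous section $(u,h_1,\dots,h_k)$ of $E\oplus\R^k$ over $M\times I^k$ such that, for each $i$,
\[
h_i(x,y)<0\ \text{ if } y_i=-1,\qquad h_i(x,y)>0\ \text{ if } y_i=1. \tag{2.2}
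\]
\end{aside}

An insoluble $0$-system is just a nowhere zero section of $E$. For $k\ge1$ we single out the last variable $t=y_k$ and write
\[
X=M\times I^{k-1},\quad V=E\oplus\R^{k-1},\quad U=(u,h_1,\dots,h_{k-1}),\quad h=h_k. \tag{2.3}
\]
Then a system consists of a section $U$ of $V$ and a function $h$, both defined on $X\times I$.

\begin{statement}{Proposition 2.4}
If $\omega(s)=0$, then $E$ has an insoluble $k$-system for some $k$. This holds for all $m$ and $n$.
\end{statement}

\begin{proof}
If the zero set $C$ of $s$ is empty, take $k=0$. Otherwise let $(W,G,\bar G)$ be a nulbordism as in 1.1. We will exhibit $W$ as an open and closed part of the zero set of a section $U$, and let $h$ separate it from the other zeroes.

\smallskip
\emph{The embedding.} After attaching a collar and smoothing, we may assume that $G$ and $\bar G$ are smooth, and that $G(c,t)=c$ and $\bar G=\bar g\oplus\id\oplus dt$ on a collar $C\times[-1,1)$ of $\partial W=C\times\{-1\}$. Put $K=C\times[-1,0]$. Choose smooth functions $\tau:W\to[-1,1)$ and $\lambda:W\to[0,\infty)$ which are positive off $K$ and satisfy $\tau=t$, $\lambda=0$ on $K$. Choose any embedding $J_0:W\to\R^{l-1}$, and put
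\[
J=(\lambda,\ \lambda J_0):W\to\R^l .
\]
Scale $\lambda$ so that $J(W)\subset(-1,1)^l$. On $K$ both $J$ and $dJ$ vanish. Off $K$ the map $J$ is a nowhere zero injective immersion, because division by its first coordinate recovers $J_0$. Hence, with $k=j+l+1$,
\[
\iota=(G,0,J,\tau):\ W\longrightarrow Y:=M\times I^j\times I^l\times I=X\times I
\]
is an embedding. We identify $W$ with its image. The part of $W$ with $t\le0$ is $K=C\times\{0\}\times[-1,0]$, and the rest lies in the interior of $Y$.

\smallskip
\emph{The normal bundle.} Adding the identity of $\R^l$ to $\bar G$ gives an isomorphism $\Phi:TW\oplus V|W\cong TY|W$. Consider
\[
\alpha_\theta=(1-\theta)\,\Phi|TW+\theta\,d\iota\ :\ TW\longrightarrow TY|W,\qquad 0\le\theta\le1 .
\]
The map $\alpha_0$ is injective, and over $K$ we have $\alpha_\theta=\alpha_0$. Off $K$, and for $\theta>0$, the $\R^l$-component $\theta\,dJ$ of $\alpha_\theta$ is injective. So all $\alpha_\theta$ are monomorphisms, and there is an isomorphism $\coker\alpha_1\cong\coker\alpha_0$ which is the identity over $K$. (View the cokernels as orthogonal complements, subdivide $[0,1]$ finely, and project each complement orthogonally onto the next.) Since $\Phi$ identifies $\coker\alpha_0$ with $V|W$, we obtain a smooth epimorphism
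\[
L:\ TY|W\longrightarrow V|W\qquad\text{with kernel } TW .
\]
Over $K$ it is the $V$-component of $\Phi^{-1}$. By the definition of $\bar g$, this is the derivative of the section
\[
\sigma(x,y,t)=(s(x),\,y),\qquad (x,y,t)\in M\times I^{k-1}\times I .
\]

\smallskip
\emph{The section $U$.} Call a smooth local section of $V$ \emph{adapted} if, at the points of $W$ in its domain, it vanishes and has derivative $L$. The section $\sigma$ is adapted on the open set $(Y-W)\cup\{t<0\}$, which contains $\partial Y$. Each remaining point has a neighbourhood in the interior of $Y$ over which $V$ is trivial, with coordinates $(w,z)$ in which $W=\{z=0\}$. There $(w,z)\mapsto L_w(0,z)$ is adapted. Glue $\sigma$ and finitely many of these sections by a partition of unity. They all vanish on $W$, so the derivatives of the partition functions contribute nothing along $W$. The result is an adapted section $U$ over $Y$ which equals $\sigma$ near $\partial Y$.

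The set $W$ is open in $U^{-1}(0)$. Near $\partial W$ this holds because $U=\sigma$ and $\sigma^{-1}(0)=C\times\{0\}\times I$. Near any other point of $W$, surjectivity of $L$ makes $U^{-1}(0)$ a manifold of the same dimension as its submanifold $W$.

\smallskip
\emph{The function $h$.} It follows that $Z=U^{-1}(0)-W$ is closed. It misses $X\times\{-1\}$, where the zeroes of $U=\sigma$ form $\partial W$. Also $W$ misses $X\times\{1\}$. So Urysohn's lemma gives a continuous function $h$ with
\[
h=-1\ \text{ on } W\cup(X\times\{-1\}),\qquad h=1\ \text{ on } Z\cup(X\times\{1\}).
\]
Then $(U,h)$ has no zero. Condition 2.2 holds for $i=k$ by construction, and for $i<k$ because $U=\sigma$ on $\partial Y$.
\end{proof}

\section*{\S\,3. Eliminating variables}

From now on the nulbordism plays no role.

\begin{statement}{Proposition 3.1}
Let $m<2n-2$ and $k\ge1$. If $E$ has an insoluble $k$-system, then it has an insoluble $(k-1)$-system.
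\end{statement}

\begin{proof}
Write the system as $(U,h)$ (cf.\ 2.3). The rank of $V$ is $r=n+k-1$, and the hypothesis gives
\[
\dim X+2\ =\ m+k+1\ <\ 2n+k-1\ \le\ 2r . \tag{3.2}
\]
By compactness, $(U,h)$ remains an insoluble system after any uniformly small change of $U$. In particular we may take $U$ to be smooth. We claim that after a further small change
\[
\text{for each } p\in X \text{ there is at most one } t\in I \text{ with } U(p,t)=0. \tag{3.3}
\]
Choose a smooth epimorphism $\pi:X\times\R^d\to V$, and put
\[
U_{a,b}(p,t)=U(p,t)+\pi_p(a+tb),\qquad a,b\in\R^d .
\]
For $t\ne t'$, the equations $U_{a,b}(p,t)=U_{a,b}(p,t')=0$ amount to prescribing $\pi_p(a)$ and $\pi_p(b)$. So their solutions $(p,t,t',a,b)$ form a smooth bundle of affine spaces of dimension $2d-2r$ over $\{(p,t,t')\mid t\ne t'\}$. By 3.2 the total space has dimension less than $2d$, so its image under the projection to $(a,b)\in\R^{2d}$ has measure zero. For a small pair $(a,b)$ outside this image, $U_{a,b}$ satisfies 3.3. We use it in place of $U$.

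Now consider the compact sets
\[
A_\pm=\{\,p\in X\mid U(p,t)=0 \text{ and } \pm h(p,t)\ge0 \text{ for some } t\in I\,\}.
\]
They are disjoint, by 3.3 and because $U$ and $h$ have no common zero. Choose a continuous function $\psi:X\to I$ with $\psi=-1$ on $A_+$ and $\psi=1$ on $A_-$, and substitute:
\[
U'(p):=U(p,\psi(p)). \tag{3.4}
\]
Suppose $U'(p)=0$. Then $p$ lies in $A_+$ or in $A_-$. If $p\in A_+$, then $U(p,-1)=0$; since $h(p,-1)<0$, we get $p\in A_-$ as well. If $p\in A_-$, then $U(p,1)=0$; since $h(p,1)>0$, we get $p\in A_+$ as well. Both cases contradict disjointness, so $U'$ has no zero.

Finally, the conditions 2.2 for $i<k$ hold whatever the value of $t$, so $U'$ inherits them. Thus $U'$ is an insoluble $(k-1)$-system.
\end{proof}

\section*{\S\,4. Selfcoincidences}

We can now prove the theorem of the introduction, in the sharper form given in \cite{Ko2}, 2.2. The manifold $N$ need not be compact.

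\begin{statement}{Theorem 4.1}
For a continuous map $f:M\to N$ consider these statements:
\begin{enumerate}
\item[(i)] some section of $f^*(TN)$ has no zero;
\item[(ii)] arbitrarily close to $f$ there are maps which differ from $f$ at every point;
\item[(iii)] $f$ is loose;
\item[(iv)] the pair $(f,f)$ is homotopic to a pair without coincidences;
\item[(v)] $\omega(f)=0$.
\end{enumerate}
In all dimensions $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(v)}$. For $m<2n-2$ also $\mathrm{(v)}\Rightarrow\mathrm{(i)}$.
\end{statement}

\begin{proof}
If $u$ is a nowhere zero section, the maps $x\mapsto\exp_{f(x)}(\varepsilon u(x))$, for small $\varepsilon>0$, give (ii). A map close enough to $f$ is homotopic to $f$ along short geodesics, so (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (v) by the homotopy invariance shown after 1.2.

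Now let $m<2n-2$ and $\omega(f)=0$. By 1.3 a transverse section $s$ of $E\cong f^*(TN)$ has $\omega(s)=0$. Proposition 2.4 provides an insoluble $k$-system. Applying proposition 3.1 $k$ times yields an insoluble $0$-system, which is (i).
\end{proof}

\begin{aside}{Remark 4.2}
For closed $N$, theorem 2.2 of \cite{Ko2} also contains the formula $\omega(f)=\chi(N)\cdot\deg(f)$, where $\deg(f)=\omega(f,\text{constant})$. It was not used above; we recall Koschorke's argument for completeness. Take $f$ smooth, and let $v$ be a vector field on $N$ whose zeroes $q_i$ are nondegenerate and are regular values of $f$. Applying 1.3 to $s=v\circ f$ gives
\[
\omega(f)=\sum_i\,[\,f^{-1}(q_i),\ Dv(q_i)\circ df\,].
\]
Since $N$ is connected, $[f^{-1}(q_i),df]=\deg(f)$ for each $i$. The automorphism $Dv(q_i)$ can be deformed to the identity if the index of $q_i$ is $+1$, and to a reflection if it is $-1$. As $f^*(TN)$ is trivial over $f^{-1}(q_i)$, the latter is a reflection of a trivial summand and changes the sign of the bordism class. By the Poincar\'e--Hopf theorem the indices add up to $\chi(N)$, and the formula follows.
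\end{aside}

\end{document}
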